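\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}

\title{Wolfe's method admits a polynomial insertion rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolfe's method finds the point of least Euclidean norm in the convex hull of
finitely many points of $\R^d$. It depends on an insertion rule, in the way that
the simplex method depends on a pivoting rule, and it can take exponential time.
We show that the points of any instance can be ordered so that the least-index
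rule stops after at most $2d+2$ major cycles, and never discards a point other
than the initial one. Such an order can be computed in polynomial time, by means
of convex quadratic programming. In particular, no family of instances is hard
for all insertion rules. It is essential that the method starts from a single
point. From an intermediate state with $k$ points, there is a run of length
linear in $d$ and quasi-polynomial in $k$, and the failure of the polynomial
Hirsch conjecture rules out a polynomial bound.
\end{abstract}

\section{Introduction}

This paper answers, for Wolfe's minimum norm point method, the question which
the Hirsch problem asks for the simplex method: does every instance have a short
run? For the simplex method the answer is negative, since simple polytopes of
superpolynomial diameter have recently been constructed~\cite{OpenAI}. We show
that for Wolfe's method the answer is positive, with a bound which is linear in
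the dimension and independent of the number of points. Moreover, the short run
is produced by an insertion rule which can be implemented in polynomial time.

The method was introduced in~\cite{Wolfe}. It maintains an affinely independent
subset of the input, called a corral. In each major cycle one point is inserted,
and some points are discarded. Applied to base polytopes, it becomes the
Fujishige--Wolfe algorithm for submodular function
minimization~\cite{FujishigeIsotani}. A pseudo-polynomial bound for the latter
was given in~\cite{CJK}, and linear convergence, at a rate depending on the
geometry of the input, was proved in~\cite{LJJ}. De Loera, Haddock and
Rademacher~\cite{DHR} showed that linear programming reduces in strongly
polynomial time to the minimum norm point problem. They also constructed
instances which take exponential time when the improving point of least norm is
inserted, and they asked whether other insertion rules have exponential examples
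too. To our knowledge, no rule with a polynomial bound was known, and it had not
been excluded that a single family of instances defeats every rule.

The rule analyzed in~\cite{DHR} is a \emph{least-index rule}: the points are
ordered once, in that case by their norms, and the first improving point is
inserted. Our main result, Theorem~\ref{th:main}, says that any long run of
such a rule is due to the order. Corollary~\ref{cor:poly} adds that a good order
can be found in polynomial time. We stress that this is done by solving the
instance, and some of its subinstances, with another algorithm. So we determine
what insertion rules are able to achieve, but we do not obtain a faster way of
computing minimum norm points.

One might expect that it is enough to insert the points of an optimal corral one
after the other. However, a point can be inserted only while it is improving,
and each insertion may expel many of the points inserted before. This
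difficulty is real. We show in Theorem~\ref{th:lower} that the graph of any
simple polytope occurs among the corrals of a suitable instance, in such a way
that the method cannot leave this graph once it has entered it. Thus there are
corrals from which every run is superpolynomially long, even if the optimum is
known. A short run has to avoid them. Theorem~\ref{th:warm} shows that such
corrals are necessarily large.

Our order is built backwards. Starting from an optimal corral, we repeatedly
delete the point whose loss increases the minimum norm the least. When the points
are inserted in the reverse order, the norm is always too small for any of them
to be expelled. Ranking constraints by the effect of their deletion, and
observing that a constraint stays in the basis once the corresponding value has
been passed, is a device from the analysis of subexponential algorithms for
linear programming~\cite{KalaiSTOC,MSW}. The geometric picture, a flag of faces
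together with their points closest to a fixed center, is familiar from the
dissection used by Rogers~\cite{Rogers}. For arbitrary initial corrals we also use
the recursion of Kalai and Kleitman~\cite{KK}, in the monotone form due to
Kalai~\cite{KalaiDCG}. Finally, short pivot sequences are known to exist for the
criss-cross method~\cite{FukudaTerlaky}. In contrast with the runs considered
here, these need be neither feasible nor monotone.

\section{Preliminaries}\label{sec:prelim}

\subsection{Corrals}

An \emph{instance} is a family of points $p_1,\dots,p_n\in\R^d$. For a subset $I$
of $[n]:=\{1,\dots,n\}$, we write $\conv I$ and $\aff I$ for the convex hull and
the affine hull of the points $p_i$ with $i\in I$. We set
\[
  \varphi(I):=\min\{\|x\| \mid x\in\conv I\}\ ,
\]
where $\|\cdot\|$ is the Euclidean norm, and $\varphi(\emptyset):=+\infty$. If
$I\subset J$, then $\varphi(I)\geq\varphi(J)$. The \emph{minimum norm point
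problem} asks for the unique point attaining $\varphi([n])$.

A non-empty set $I$ is a \emph{corral} if the points $(p_i)_{i\in I}$ are
affinely independent, and the point $x_I$ of least norm in $\aff I$ lies in the
relative interior of $\conv I$. In this case $\varphi(I)=\|x_I\|$ and
$|I|\leq d+1$. Every singleton is a corral. A corral $I$ is \emph{optimal for} a
set $W$ if $I\subset W$ and $\varphi(I)=\varphi(W)$. It is \emph{optimal} if it is
optimal for $[n]$. An index $j$ is \emph{improving} for $I$ if
\[
  \langle x_I,p_j\rangle<\|x_I\|^2\ .
\]
Since $\langle x_I,y\rangle=\|x_I\|^2$ for all $y\in\aff I$, an improving index
$j$ satisfies $p_j\notin\aff I$. In particular, $j\notin I$.

The two lemmas of this section are due to Wolfe~\cite{Wolfe}. We recall their
proofs.

\begin{lemma}\label{lemma:criterion}
Let $W\subset[n]$ be non-empty.
\begin{itemize}
\item[(i)] A corral $I\subset W$ is optimal for $W$ if, and only if, no index in
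  $W$ is improving for $I$.
\item[(ii)] If $I$ is inclusion-minimal among the subsets of $W$ satisfying
  $\varphi(I)=\varphi(W)$, then $I$ is a corral.
\end{itemize}
\end{lemma}
\begin{proof}
Statement~(i) is the first-order optimality condition for the convex function
$\|\cdot\|^2$ on $\conv W$. For~(ii), Carath\'eodory's theorem expresses the point
of least norm in $\conv I$ as a convex combination, with positive coefficients,
of an affinely independent subfamily. By minimality, this subfamily is indexed by
all of $I$. A minimizer lying in the relative interior of $\conv I$ is also a
minimizer on $\aff I$.
\end{proof}

\subsection{Wolfe's method and insertion rules}

Let $I$ be a corral, and let $j$ be improving for $I$. The \emph{major cycle}
inserting $j$ is the following procedure. Set $J:=I\cup\{j\}$, and let
$\lambda\in\R^J$ be the vector of affine coordinates of $x_I$. Then repeat these
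steps:
\begin{itemize}
\item compute the affine coordinates $\mu\in\R^J$ of the point of least norm in
  $\aff J$;
\item if all entries of $\mu$ are positive, return $J$;
\item otherwise, replace $\lambda$ by $(1-\theta)\lambda+\theta\mu$, with
  $\theta\in[0,1]$ maximal such that this vector is non-negative, and then
  discard from $J$ one index $i$ such that $\lambda_i=0$ and $\mu_i\leq0$.
\end{itemize}
An execution of the last step is a \emph{minor cycle}. Ties between indices to be
discarded are broken in an arbitrary but fixed way, so that the result depends
only on $I$ and $j$. We make no assumption of general position.

\begin{lemma}\label{lemma:cycle}
The major cycle returns a corral $I'$ such that $I'\subset I\cup\{j\}$ and
$\varphi(I')<\varphi(I)$.
\end{lemma}
\begin{proof}
The points indexed by $I\cup\{j\}$ are affinely independent, because
$p_j\notin\aff I$. Each minor cycle makes $J$ smaller, so the procedure stops, and
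it returns a corral. Let $y$ be the point of least norm in $\aff(I\cup\{j\})$, with
coordinates $\mu$. As $j$ is improving, we have $\|y\|<\|x_I\|$. Hence
\[
  (1-\mu_j)\|x_I\|^2+\mu_j\langle x_I,p_j\rangle=\langle x_I,y\rangle<\|x_I\|^2\ ,
\]
which gives $\mu_j>0$. Initially $\lambda_i>0$ for all $i\in I$. So the first move
towards $y$ has positive length, and it strictly decreases the norm. Each later
move goes towards the minimizer on an affine space containing the current point,
and so it does not increase the norm.
\end{proof}

A \emph{run} is a sequence of corrals, each obtained from the previous one by a
major cycle. Its \emph{length} is the number of major cycles. It is
\emph{complete} if its last corral is optimal. An \emph{insertion rule} selects
the improving index in each major cycle. Given a total order on $[n]$, the
\emph{least-index rule} selects the first improving index in this order. Wolfe's
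method starts from a singleton $\{j_0\}$, where $p_{j_0}$ is usually an input point
of least norm, and it stops when there is no improving index. Our results hold
for every choice of $j_0$.

\section{Short runs from a single point}\label{sec:cold}

\subsection{Deletion sequences}

We describe the construction for an arbitrary initial corral $C$, as this will be
needed in Section~\ref{sec:warm}. Fix an optimal corral $I^*$, and put
\[
  s:=|I^*\setminus C|\leq d+1\ ,\qquad W_s:=C\cup I^*\ .
\]
For $t=s,s-1,\dots,1$, choose an index $j_t\in W_t\setminus C$ such that
\begin{equation}\label{eq:greedy}
  \varphi(W_t\setminus\{j_t\})\leq\varphi(W_t\setminus\{j\})
  \qquad\text{for all } j\in W_t\setminus C\ ,
\end{equation}
and set $W_{t-1}:=W_t\setminus\{j_t\}$. We call $(j_1,\dots,j_s)$ a \emph{deletion
sequence} for $C$. We have $W_t=C\cup\{j_1,\dots,j_t\}$ for all $t$. In particular
$W_0=C$, whereas $\varphi(W_s)=\varphi([n])$.

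\begin{lemma}\label{lemma:permanent}
Let $1\leq t\leq s$. Every set $I\subset W_t$ such that
$\varphi(I)<\varphi(W_{t-1})$ contains $\{j_1,\dots,j_t\}$.
\end{lemma}
\begin{proof}
Suppose that some $j\in W_t\setminus C$ does not belong to $I$. Then
$I\subset W_t\setminus\{j\}$, and~\eqref{eq:greedy} yields
$\varphi(I)\geq\varphi(W_t\setminus\{j\})\geq\varphi(W_{t-1})$.
\end{proof}

\subsection{The least-index rule}

\begin{theorem}\label{th:main}
Consider any instance in $\R^d$ and any initial index $j_0$. Let
$(j_1,\dots,j_s)$ be a deletion sequence for $\{j_0\}$, and order $[n]$ so that it
begins with $j_0,j_1,\dots,j_s$. Then Wolfe's method with the least-index rule
stops after at most $2s\leq 2d+2$ major cycles and at most $s\leq d+1$ minor
cycles. No index other than $j_0$ is ever discarded.
\end{theorem}
\begin{proof}
We divide the run into stages $t=1,\dots,s$. We show by induction that stage $t$
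can be taken to end with a corral which is optimal for $W_t$, after at most two
major cycles and one minor cycle, the latter discarding $j_0$. The initial corral
is optimal for $W_0=\{j_0\}$.

Let $I$ be the corral at the beginning of stage $t$. It is optimal for $W_{t-1}$,
so none of $j_0,\dots,j_{t-1}$ is improving, by Lemma~\ref{lemma:criterion}. If
$j_t$ is not improving either, then $I$ is optimal for $W_t$, and the stage is
empty. Otherwise, the rule inserts $j_t$. By Lemma~\ref{lemma:cycle}, the new corral
$I'$ satisfies $I'\subset W_t$ and $\varphi(I')<\varphi(I)=\varphi(W_{t-1})$.
Lemma~\ref{lemma:permanent} gives
\[
  W_t\setminus\{j_0\}\subset I'\subset W_t\ .
\]
Thus only $j_0$ can have been discarded. If $I'$ is optimal for $W_t$, the stage
ends.

If not, some index of $W_t\setminus I'$ is improving for $I'$. This forces
$I'=W_t\setminus\{j_0\}$, and the improving index is $j_0$. As it comes first in
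the order, it is inserted. The resulting corral $I''\subset W_t$ satisfies
$\varphi(I'')<\varphi(I')$. So it contains $I'$, again by
Lemma~\ref{lemma:permanent}, and it differs from $I'$. We deduce that $I''=W_t$.
This corral is optimal for $W_t$, and nothing was discarded in the second major
cycle.

After stage $s$, the value of $\varphi$ is $\varphi(W_s)=\varphi([n])$, and the
method stops.
\end{proof}

\begin{remark}
The number of major cycles is optimal up to a factor $2+o(1)$. Indeed, for the
vertices of a $d$-simplex with the origin in its interior, the only optimal
corral has $d+1$ elements. So every complete run from a singleton has length at
least $d$.
\end{remark}

\begin{remark}
The bound does not involve $n$, and $s$ exceeds the dimension of $\conv[n]$ by at
most one. The base polytope of a submodular function on $m$ elements has dimension
less than $m$. Hence, from any of its vertices, some choice of the inserted
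vertices makes the Fujishige--Wolfe algorithm stop within $2m$ major cycles.
\end{remark}

\subsection{Computing the order}

Convex quadratic programs with rational data can be solved exactly in polynomial
time~\cite{KTK}. In particular, this applies to the evaluation of $\varphi(I)^2$.

\begin{corollary}\label{cor:poly}
There is an insertion rule with which Wolfe's method performs at most $2d+2$ major
cycles, and runs in polynomial time on rational instances, the time spent in the
rule included. Moreover, some insertion rule makes Wolfe's method strongly
polynomial if, and only if, the minimum norm point problem has a strongly
polynomial algorithm.
\end{corollary}
\begin{proof}
Start from $[n]$, scan the indices once, and remove an index whenever this leaves
the value of $\varphi$ unchanged. Since $\varphi$ is monotone, the remaining set
$I^*$ is inclusion-minimal with $\varphi(I^*)=\varphi([n])$. It is an optimal
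corral by Lemma~\ref{lemma:criterion}. A deletion sequence is then obtained
directly from~\eqref{eq:greedy}. Altogether, the order of Theorem~\ref{th:main}
costs $O(n+d^2)$ evaluations of $\varphi^2$, each on a subfamily of the input.

The run itself consists of $O(d)$ cycles. Each of them solves linear systems
formed from the Gram matrix of the input, and tests at most $n$ inner products.
Every major cycle starts from the coordinates of some $x_I$, which solve such a
system, and it contains at most one minor cycle. Hence all the numbers which
occur have polynomial size, and the run takes strongly polynomial time.

Evaluating $\varphi^2$ by the algorithm of~\cite{KTK} proves the first claim.
Evaluating it by a strongly polynomial algorithm proves one direction of the
second claim. The other direction is immediate.
\end{proof}

\section{Runs from an arbitrary corral}\label{sec:warm}

We now let the method start from any corral. This is the situation after a warm
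start, or after some insertions have been made by another rule.

\subsection{A quasi-polynomial upper bound}

Define $T(0):=0$ and
\[
  T(k):=T(k-1)+2\,T(\lfloor k/2\rfloor)+1\qquad\text{for } k\geq1\ .
\]
The function $T$ is increasing. Summing the recurrence gives
$T(k)\leq k\,(2T(\lfloor k/2\rfloor)+1)$, and so
$T(k)+1\leq 2k\,(T(\lfloor k/2\rfloor)+1)$. It follows that
\begin{equation}\label{eq:T}
  T(k)+1\leq(2k)^{1+\log_2k}\qquad\text{for } k\geq1\ .
\end{equation}
We say that a run is \emph{inside} $W$ if all its inserted indices and all its
corrals lie in $W$. The next lemma carries the argument of~\cite{KK,KalaiDCG} over
to corrals.

\begin{lemma}\label{lemma:KK}
Let $U\subset W\subset[n]$ with $|U|\leq k$, and let $I\subset W$ be a corral.
Suppose that every corral reached from $I$ by a run inside $W$ of length at most
$T(k)$ contains $W\setminus U$. Then one of these corrals is optimal for $W$.
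\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$, the hypothesis gives $I=W$. Let $k\geq1$ and
$h:=\lfloor k/2\rfloor$. Denote by $U'$ the set of the indices of $W$ which are
missing from at least one corral reached from $I$ by a run inside $W$ of length at
most $T(h)$. We have $U'\subset U$. If $|U'|\leq h$, the induction hypothesis applies
to $U'$, and we are done.

So assume that $|U'|>h$, and choose $q\in U'$ minimizing
$\varphi(W\setminus\{q\})$. In at most $T(h)$ major cycles, we reach a corral
$I_1\subset W\setminus\{q\}$. A run from $I_1$ inside $W\setminus\{q\}$ of length at
most $T(k-1)$ extends this to a run from $I$ of length at most $T(k)$. So its
corrals contain $W\setminus U$. By induction, applied to
$U\setminus\{q\}\subset W\setminus\{q\}$, one such run reaches a corral $I_2$ which is
optimal for $W\setminus\{q\}$.

If $I_2$ is not optimal for $W$, then $q$ is improving for it. Inserting $q$ gives a
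corral $I_3\subset W$ such that
\[
  \varphi(I_3)<\varphi(W\setminus\{q\})\leq\varphi(W\setminus\{q'\})
  \qquad\text{for all } q'\in U'\ .
\]
Consider a corral reached from $I_3$ inside $W$ in at most $T(h)$ major cycles. It
contains $U'$, because $\varphi$ decreases along runs. It also contains
$W\setminus U$, because it is reached from $I$ in at most
$T(h)+T(k-1)+1+T(h)=T(k)$ major cycles. As $|U\setminus U'|\leq k-h-1\leq h$, the
induction hypothesis applies to $I_3$ and $U\setminus U'\subset W$. This provides the
required corral.
\end{proof}

\begin{theorem}\label{th:warm}
From any corral with $k$ elements of an instance in $\R^d$, there is a complete run
of length at most $(d+1)(2k)^{1+\log_2k}$.
\end{theorem}
\begin{proof}
Let $C$ be the corral, and take a deletion sequence for it. The corral $C$ is
optimal for $W_0$. Suppose that we have reached a corral which is optimal for
$W_{t-1}$, but not for $W_t$. Then $j_t$ is improving, and we insert it. By
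Lemmas~\ref{lemma:cycle} and~\ref{lemma:permanent}, the new corral contains
$W_t\setminus C$, and so does every corral reached from it inside $W_t$.
Lemma~\ref{lemma:KK}, with $W=W_t$ and $U=C$, leads to a corral which is optimal for
$W_t$ in at most $T(k)$ further major cycles. The total length is at most
$s\,(T(k)+1)$, and we conclude by~\eqref{eq:T}.
\end{proof}

\subsection{From simple polytopes to corrals}

It remains to show that the dependence on $k$ cannot be polynomial.

\begin{proposition}\label{prop:embedding}
Let $u$ and $v$ be vertices of a simple polytope of dimension $e\geq1$ with $n$
facets, at distance $D$ in its graph. There is an instance with $n$ points in
$\R^{n-e}$, and a corral of this instance, from which every complete run has length
at least $D$.
\end{proposition}
\begin{proof}
Since the polytope is bounded, its facet inequalities can be scaled by positive
numbers so that their slacks sum to $1$. The slacks then identify the polytope with
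\[
  Q=\Bigl\{\lambda\in\R^n \Bigm| \lambda\geq0,\ \sum_i\lambda_i=1,\
  \sum_i\lambda_ib_i=0\Bigr\}\ ,
\]
for suitable vectors $b_i\in\R^r$, where $r:=n-e-1$. We call the support of a vertex
of $Q$ a \emph{basis}. As $Q$ is simple, every basis has $r+1$ elements, and two
vertices whose bases share $r$ elements are adjacent. The support of any point of
$Q$ contains a basis. Hence, if $I\subset[n]$ contains no basis, the convex hull of
$(b_i)_{i\in I}$ does not contain the origin. Choose $\varepsilon>0$ so small that
each of these finitely many hulls is disjoint from the closed ball of radius
$2\varepsilon$ around the origin. We define
\[
  p_i:=(b_i,\varepsilon c_i)\in\R^{r+1}\ ,\qquad
  c_i:=\begin{cases}1&\text{if } i\in\supp v\ ,\\ 2&\text{otherwise.}\end{cases}
\]
By the choice of $\varepsilon$, every set $I$ with $\varphi(I)\leq2\varepsilon$ contains
a basis.

No corral has $r+2$ elements. Indeed, its affine hull would be $\R^{r+1}$, so its
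convex hull would contain the origin, whereas all the $p_i$ have a positive last
coordinate. It follows that every corral $I$ with $\varphi(I)\leq2\varepsilon$ is a
basis.

The point $\sum_iu_ip_i$ has norm at most $2\varepsilon$. By
Lemma~\ref{lemma:criterion}, the basis $\supp u$ contains a corral $C$ with
$\varphi(C)\leq2\varepsilon$. Since $C$ is a basis too, we get $C=\supp u$. Now take
any complete run from $C$. By Lemma~\ref{lemma:cycle}, all its corrals are bases, and
two consecutive ones are distinct and share $r$ elements. So the run traces a path
starting at $u$ in the graph of $Q$.

Finally, the point $\sum_iv_ip_i$ has norm $\varepsilon$, so the last corral $I$
satisfies $\|x_I\|\leq\varepsilon$. The last coordinate of $x_I$ is an average, with
positive weights, of the numbers $\varepsilon c_i$ for $i\in I$. Therefore $c_i=1$ for
all $i\in I$, and so $I=\supp v$. The path ends at $v$, and its length is at least $D$.
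\end{proof}

We use the following result, which is not needed elsewhere in this paper.

\begin{theorem}[\cite{OpenAI}]\label{th:diameter}
The graph diameter of simple polytopes is not bounded by any polynomial in their
number of facets.
\end{theorem}

Together with Proposition~\ref{prop:embedding}, this gives the announced lower bound.

\begin{theorem}\label{th:lower}
For every constant $\gamma$, there is an instance with $n$ points in dimension less than
$n$, and a corral from which Wolfe's method needs more than $n^\gamma$ major cycles,
whatever the insertion rule.
\end{theorem}

\section{Concluding remarks}

The proofs of Theorems~\ref{th:main} and~\ref{th:warm} use the Euclidean norm only
through Lemmas~\ref{lemma:criterion} and~\ref{lemma:cycle}. So their bounds on the
number of major cycles also hold for the fully corrective variant, in which a major
cycle returns a corral which is optimal for $I\cup\{j\}$.

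We do not know whether the factor $2$ in Theorem~\ref{th:main}, which comes from
reinserting the initial point, is necessary. A more important question is whether a
polynomial bound can be achieved by a rule which does not solve the instance in
advance. By Theorem~\ref{th:lower}, an analysis of such a rule cannot apply to
arbitrary initial corrals. It has to use how the current corral was reached.

\end{document}
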